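# A COUPLING PROOF OF THE CENTRAL LIMIT THEOREM FOR RECURSIVE MONTE CARLO FILTERS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Künsch's central limit theorem for recursive Monte Carlo filters, jointly over several times and for all square integrable test functions. The particles are coupled with independent draws from the exact filter. The Monte Carlo error then equals an average of i.i.d. variables up to a negligible remainder, so that the classical law of large numbers and the classical central limit theorem suffice. No continuity of the transitions is needed. We also show, by an induction over single time steps, that under a mixing condition the error satisfies an exponential bound which is uniform in time.

## 1. State space models and Monte Carlo filters.

Let $(X_t)$ be an unobserved Markov chain with initial density $a_0$ and jointly measurable transition densities $a_t(z,x)$ with respect to a $\sigma$-finite measure $\mu$. Given the chain, the observations $Y_t$ are independent with densities $b_t(X_t,\cdot)$. The *filter density* $f_t$ is the conditional density of $X_t$ given $Y_{1:t}=y_{1:t}$. The observed values are fixed throughout, and we write $b_t(x)$ for $b_t(x,y_t)$.

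The *recursive Monte Carlo filter* replaces $f_t$ by a random density $f_t^N$, starting with $f_0^N=a_0$. Given all earlier particles, it draws $x_{1,t},\dots,x_{N,t}$ i.i.d. from $f_t^N$, and it continues with

$$
f_{t+1}^N(x)\propto b_{t+1}(x)\sum_{j=1}^N a_{t+1}(x_{j,t},x).
$$

The main limit theorem of Künsch [16], his Theorem 4, says that the particle averages are jointly asymptotically normal for all test functions which are square integrable under the filter. Our aim is a simpler proof of this result.

Central limit theorems for particle filters go back to Del Moral and Guionnet [8] and Del Moral and Miclo [9]. The standard proofs deal directly with samples whose distribution is random and changes with $N$. Künsch first proves $L_1$-consistency by partitioning a compact set and using a large deviation bound. He then expands conditional characteristic functions for bounded test functions, and he finally removes boundedness by truncation. The characteristic function argument is short if one stops at bounded functions, as in [3]. The induction of Chopin [5] uses moments of order $2+\delta$. Douc and Moulines [10] need only second moments, but they first establish a law of large numbers and a central limit theorem for dependent triangular arrays. Martingale central limit theorems are used in [4] and in [6], Chapter 9. Several of these works also cover algorithms that we do not consider.

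We instead compare the particles with a sample whose distribution is neither random nor dependent on $N$. One inequality, Lemma 1, controls the difference. With exponent one it gives the law of large numbers, and with exponent two it gives the central limit theorem. There are no characteristic functions, no truncation, no Lindeberg condition and no limit theorem for arrays or martingales.

The devices themselves are familiar. Comparing interacting particles with independent copies of their limit is the usual route to propagation of chaos [19]. The coupling is the standard maximal coupling [18], and reducing a statistic in mean square to a coupled i.i.d. sum is a method of Hájek [12]. For particle filters, Jasra and Yu [14] study couplings of two filters with each other. Karjalainen, Lee, Singh and Vihola [15] bound, under strong mixing, the distance between a group of particles and independent draws from the limit. We have not seen the central limit theorem derived from such a coupling.

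Section 2 contains the recursions and Section 3 the coupling. Sections 4.1 and 4.2 prove Theorems 1 and 4 of [16]. Section 4.3, which is not needed for the central limit theorem, gives a common proof of the time-uniform Theorems 2 and 3 of [16]. No result from [16] is used.

## 2. Exact and approximate filter recursions.

We assume that, for each $t\ge1$, there is a constant $C_t$ such that

$$
0<\beta_t(z):=\int a_t(z,x)b_t(x)\,d\mu(x)\le C_t<\infty\qquad\text{for all }z. \tag{1}
$$

This follows from the condition $0<b_t\le C_t$ in Theorems 1 and 4 of [16]. The continuity of $z\mapsto a_t(z,\cdot)$, which is also assumed there, plays no role here.

2.1. *Operator notation.* As in [16], we put

$$
m_t(\psi)=\int\psi f_t\,d\mu,\qquad m_{N,t}(\psi)=\int\psi f_t^N\,d\mu,\qquad M_{N,t}(\psi)=\frac1N\sum_{j=1}^N\psi(x_{j,t}).
$$

By (1), the number $p_t=m_{t-1}(\beta_t)=p(y_t|y_{1:t-1})$ is positive and finite. Let

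$$
q_t(z,x)=\frac{a_t(z,x)b_t(x)}{p_t},\qquad Q_t\psi(z)=\int q_t(z,x)\psi(x)\,d\mu(x).
$$

Thus $Q_t=L_t/p_t$ in the notation of [16]. Bayes' formula and the definition of the algorithm now read

$$
f_t(x)=m_{t-1}(q_t(\cdot,x)),\qquad m_t(\psi)=m_{t-1}(Q_t\psi), \tag{2}
$$

$$
f_t^N(x)=\frac{M_{N,t-1}(q_t(\cdot,x))}{M_{N,t-1}(Q_t1)},\qquad m_{N,t}(\psi)=\frac{M_{N,t-1}(Q_t\psi)}{M_{N,t-1}(Q_t1)}. \tag{3}
$$

2.2. *Unbounded test functions.* We have $|Q_t\psi|\le Q_t|\psi|$ and, by Cauchy–Schwarz, $(Q_t\psi)^2\le (C_t/p_t)\,Q_t(\psi^2)$. Hence (2) shows that

$$
Q_t\text{ maps }L_k(m_t)\text{ into }L_k(m_{t-1})\qquad(k=1,2). \tag{4}
$$

For $\psi\in L_1(m_t)$, the integral $Q_t\psi$ may fail to exist on an $m_{t-1}$-null set. This is harmless, because the particles at any time $t$ almost surely avoid any fixed $m_t$-null set $A$. Indeed, this is clear for $t=0$. For $t\ge1$, the set $\{Q_t1_A>0\}$ is $m_{t-1}$-null by (2), so that $m_{N,t}(A)=0$ almost surely by induction and (3). In particular, if $\psi\in L_1(m_t)$, then almost surely $m_{N,t}(|\psi|)<\infty$ and (3) holds.

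## 3. An accept–reject coupling with the exact filter.

The results we want concern only the distribution of the particles, so we may generate them in any convenient way. We use the exact filter as a proposal.

Let $(\xi_{j,t},U_{j,t};\,j\ge1,t\ge0)$ be mutually independent variables, where $\xi_{j,t}$ has density $f_t$ and $U_{j,t}$ is uniform on $(0,1)$. Once the particles before time $t$, and thus $f_t^N$, have been constructed, we put

$$
x_{j,t}=\xi_{j,t}\qquad\text{if }\ U_{j,t}f_t(\xi_{j,t})\le f_t^N(\xi_{j,t}).
$$

Otherwise we draw $x_{j,t}$ from the density proportional to $(f_t^N-f_t)^+$, using new independent randomness for each draw.

Let $\mathcal F_t$ be the $\sigma$-field generated by $(\xi_{j,s},U_{j,s},x_{j,s};\,j\le N,s\le t)$, with $\mathcal F_{-1}$ trivial. For $g\ge0$, define the weighted $L_1$-distance

$$
D_{N,t}(g)=\int g\,|f_t^N-f_t|\,d\mu .
$$

LEMMA 1. *Given $\mathcal F_{t-1}$, the pairs $(x_{j,t},\xi_{j,t})$, $j\le N$, are i.i.d. with marginal densities $f_t^N$ and $f_t$. For every measurable $\psi$,*

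$$
\mathbf E\bigl[\,|\psi(x_{j,t})-\psi(\xi_{j,t})|^k\,\big|\,\mathcal F_{t-1}\bigr]\le k\,D_{N,t}(|\psi|^k)\qquad(k=1,2). \tag{5}
$$

PROOF. We condition on $\mathcal F_{t-1}$. The pairs are i.i.d. by construction. An accepted proposal has subprobability density $\min(f_t,f_t^N)$, and a rejected one has subprobability density $(f_t-f_t^N)^+$. The latter has the same integral as $(f_t^N-f_t)^+$, which is therefore the subprobability density of the replacement. Hence $x_{j,t}$ has density $\min(f_t,f_t^N)+(f_t^N-f_t)^+=f_t^N$.

The variable in (5) vanishes on acceptance. On rejection it is at most $k|\psi(x_{j,t})|^k+k|\psi(\xi_{j,t})|^k$. Integrating these two terms against $(f_t^N-f_t)^+$ and $(f_t-f_t^N)^+$, respectively, gives (5). □

In particular, the $x_{j,t}$ have the joint distribution described in Section 1.

## 4. Limit theorems.

Probabilities refer to the Monte Carlo sampling only, and all limits are for $N\to\infty$. We use twice the following fact: if $Z_N\ge0$ and $\mathbf E[Z_N|\mathcal F_{t-1}]\to0$ in probability, then $Z_N\to0$ in probability. It holds because $\mathbf E[\min(1,Z_N)]\le\mathbf E[\min(1,\mathbf E[Z_N|\mathcal F_{t-1}])]$.

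4.1. *The law of large numbers.* In view of (5), we have to show that the weighted distances vanish. We use Scheffé's argument, in the version for random densities that goes back to Glick [11].

THEOREM 1. *Assume (1). For every $t$ and every $\psi\in L_1(m_t)$,*

$$
\text{(a)}\quad D_{N,t}(|\psi|)\to0,\qquad\qquad\text{(b)}\quad M_{N,t}(\psi)\to m_t(\psi)
$$

*in probability. In particular, $\|f_t^N-f_t\|_1\to0$ in probability.*

PROOF. At any time $t$, (a) implies (b). Indeed, (5) with $k=1$ shows that $M_{N,t}(\psi)-N^{-1}\sum_j\psi(\xi_{j,t})\to0$ in probability, and the classical law of large numbers applies to the $\psi(\xi_{j,t})$.

Since $D_{N,0}=0$, it remains to deduce (a) at time $t$ from (b) at time $t-1$. Put $g=|\psi|$. The functions $Q_t1$, $Q_tg$ and, for $\mu$-almost every $x$, $q_t(\cdot,x)$ belong to $L_1(m_{t-1})$. Applying (b) to them and comparing (3) with (2), we find that

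$$
m_{N,t}(g)\to m_t(g),\qquad f_t^N(x)\to f_t(x)\quad\text{for almost every }x,
$$

both in probability. Now

$$
D_{N,t}(g)=m_{N,t}(g)-m_t(g)+2\int g\,(f_t-f_t^N)^+\,d\mu .
$$

Because $(f_t-f_t^N)^+\le f_t$, bounded convergence gives $\mathbf E[(f_t(x)-f_t^N(x))^+]\to0$ for almost every $x$. By Fubini's theorem and dominated convergence with majorant $gf_t$, the expectation of the last integral tends to zero. This proves (a). □

4.2. *The central limit theorem.* For $\psi\in L_2(m_t)$, write $\bar\psi=\psi-m_t(\psi)$ and $\sigma_t^2(\psi)=m_t(\bar\psi^2)$. We start, as in [16], by splitting the error $M_{N,t}(\bar\psi)=M_{N,t}(\psi)-m_t(\psi)$ into a new and an inherited part. By (3),

$$
M_{N,t}(\bar\psi)=\bigl(M_{N,t}(\psi)-m_{N,t}(\psi)\bigr)+\frac{M_{N,t-1}(Q_t\bar\psi)}{M_{N,t-1}(Q_t1)}. \tag{6}
$$

The coupling will replace the first term by the average of the $\bar\psi(\xi_{j,t})$. The denominator in the second term tends to one. This leads us to define

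$$
S_{j,0}(\psi)=\bar\psi(\xi_{j,0}),\qquad S_{j,t}(\psi)=\bar\psi(\xi_{j,t})+S_{j,t-1}(Q_t\bar\psi). \tag{7}
$$

By (4), these variables are centered and square integrable. They are linear in $\psi$ and do not depend on $N$.

THEOREM 2. *Assume (1). For every $t$ and every $\psi\in L_2(m_t)$,*

$$
\sqrt N\bigl(M_{N,t}(\psi)-m_t(\psi)\bigr)=\frac1{\sqrt N}\sum_{j=1}^NS_{j,t}(\psi)+o_P(1), \tag{8}
$$

*and the variance defined by $V_0=\sigma_0^2$ and*

$$
V_t(\psi)=\sigma_t^2(\psi)+V_{t-1}\bigl(Q_t(\psi-m_t(\psi))\bigr) \tag{9}
$$

*is finite. If $\psi_s\in L_2(m_s)$ for $s=0,\dots,t$, then $\sqrt N(M_{N,s}(\psi_s)-m_s(\psi_s))_{0\le s\le t}$ converges in distribution to a centered normal vector. Its covariances $V_{r,s}(\psi_r,\psi_s)$ are determined by $V_{s,s}(\phi,\psi)=(V_s(\phi+\psi)-V_s(\phi)-V_s(\psi))/2$ and*

$$
V_{r,s}(\phi,\psi)=V_{r,s-1}\bigl(\phi,Q_s(\psi-m_s(\psi))\bigr)\qquad(r<s). \tag{10}
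$$

PROOF. We prove (8) by induction. At time $0$ it is an identity, because $x_{j,0}=\xi_{j,0}$. For $t\ge1$, put $d_j=\psi(x_{j,t})-\psi(\xi_{j,t})$ and

$$
R_N=\frac1{\sqrt N}\sum_{j=1}^N\bigl(d_j-m_{N,t}(\psi)+m_t(\psi)\bigr).
$$

Given $\mathcal F_{t-1}$, the summands are i.i.d. and centered. Hence, by (5) with $k=2$,

$$
\mathbf E[R_N^2|\mathcal F_{t-1}]\le\mathbf E[d_1^2|\mathcal F_{t-1}]\le2D_{N,t}(\psi^2).
$$

Theorem 1(a), applied to $\psi^2$, thus gives $R_N=o_P(1)$. Equation (6) can be written as

$$
\sqrt N\,M_{N,t}(\bar\psi)=\frac1{\sqrt N}\sum_{j=1}^N\bar\psi(\xi_{j,t})+R_N+\frac{\sqrt N\,M_{N,t-1}(Q_t\bar\psi)}{M_{N,t-1}(Q_t1)} .
$$

By (4) and (2), $Q_t\bar\psi$ belongs to $L_2(m_{t-1})$ and has mean zero under $m_{t-1}$. By induction, the last numerator is therefore $N^{-1/2}\sum_jS_{j,t-1}(Q_t\bar\psi)+o_P(1)$, which is bounded in probability. The denominator tends to $m_{t-1}(Q_t1)=1$ by Theorem 1(b). Together with (7), this proves (8).

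The vectors $(S_{j,s}(\psi_s))_{0\le s\le t}$, $j=1,2,\dots$, are i.i.d., since the $j$th one is a fixed function of $(\xi_{j,0},\dots,\xi_{j,t})$. Joint asymptotic normality follows from (8) and the classical multivariate central limit theorem. Finally, $\xi_{1,s}$ is independent of all $S_{1,r}(\phi)$ with $r<s$. Hence (7) shows that the finite quantities $\operatorname{Var}(S_{1,t}(\psi))$ and $\operatorname{Cov}(S_{1,r}(\phi),S_{1,s}(\psi))$ satisfy (9) and (10). The formula for $r=s$ follows from linearity. □

Theorem 2 contains Theorem 4 of [16]. Since $Q_t=L_t/p_t$, (9) is the variance recursion given there. The covariance recursion is printed there with $L_t$ in place of $L_t/p_t$. This is a misprint: the factor $1/p_t$ does appear in the proof in [16], and it is needed because multiplying $b_t$ by a constant does not change the algorithm.

4.3. *Bounds that are uniform in time.* We now assume conditions (19) and (20) of [16]. That is, there are probability densities $h_t$ and constants $0<c_a<C_a<\infty$ such that, for all $t\ge1$, $z$ and $x$,

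$$
c_ah_t(x)\le a_t(z,x)\le C_ah_t(x),\qquad 0<\int b_th_t\,d\mu<\infty. \tag{11}
$$

These conditions imply (1).

Bayes' formula can expand $L_1$-distances, and for this reason errors are propagated over many steps at once in [16]. Single steps suffice if we measure a ratio $g$ of two densities by

$$
\Delta(g)=\frac{\sup g}{\inf g}-1,
$$

which ignores normalizing constants. The quantity $\log(1+\Delta)$ is Hilbert's projective metric. It was used for filter stability by Atar and Zeitouni [1] and for particle filters by Le Gland and Oudjane [17]. Contracting a density ratio with the backward transition kernel is also a known idea; see [2]. We combine these with an estimate of the sampling error at each fixed $x$, integrated afterwards, in the spirit of the moment bounds in [15]. This makes compactness and continuity unnecessary. For bounds in a weaker norm without (11), see [7].

THEOREM 3. *Assume (11) and put $\gamma=c_a/C_a$. For all $t$, $N$ and $\varepsilon>0$,*

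$$
\mathbf P\bigl[\|f_t^N-f_t\|_1>\varepsilon\bigr]\le2\exp(-\gamma^{12}N\varepsilon^2/8).
$$

PROOF. We may assume $t\ge1$. Let $r_t(z,x)=a_t(z,x)/m_{t-1}(a_t(\cdot,x))$, with $r_t(z,x)=1$ if $h_t(x)=0$. Then $\gamma\le r_t\le1/\gamma$, $m_{t-1}(r_t(\cdot,x))=1$ and $q_t(z,x)=r_t(z,x)f_t(x)$. Put

$$
v_t(x)=M_{N,t-1}(r_t(\cdot,x)),\qquad w_t(x)=m_{N,t-1}(r_t(\cdot,x)),\qquad e_t=m_t(|v_t-w_t|).
$$

Both $v_t$ and $w_t$ take values in $[\gamma,1/\gamma]$, and $w_1=1$. By (3), $f_t^N=v_tf_t/m_t(v_t)$. Therefore

$$
\|f_t^N-f_t\|_1\le m_t\Bigl(\Bigl|\frac{v_t}{m_t(v_t)}-\frac{w_t}{m_t(w_t)}\Bigr|\Bigr)+m_t\Bigl(\Bigl|\frac{w_t}{m_t(w_t)}-1\Bigr|\Bigr)\le\frac{2e_t}{\gamma}+\Delta(w_t), \tag{12}
$$

where we bounded the first term by $(e_t+|m_t(v_t)-m_t(w_t)|)/m_t(v_t)$.

Next we derive a recursion for $\Delta(w_t)$. The Markov operator $Kg(x)=m_t(g\,r_{t+1}(\cdot,x))$ satisfies $w_{t+1}=Kv_t/m_t(v_t)$. Because $r_{t+1}\ge\gamma$, the function $Kw_t-\gamma m_t(w_t)$ lies between $(1-\gamma)\inf w_t$ and $(1-\gamma)\sup w_t$. Since also $\inf Kw_t\ge\inf w_t$, we get $\Delta(Kw_t)\le(1-\gamma)\Delta(w_t)$.

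The functions $Kv_t$ and $Kw_t$ take values in $[\gamma,1/\gamma]$ and differ everywhere by at most $e_t/\gamma$. On $[\gamma,1/\gamma]^2$, both partial derivatives of $(u,u')\mapsto u/u'$ are at most $\gamma^{-3}$ in absolute value. Hence

$$
\Delta(w_{t+1})=\Delta(Kv_t)\le(1-\gamma)\Delta(w_t)+2\gamma^{-4}e_t .
$$

Iterating from $\Delta(w_1)=0$ and using (12), we obtain

$$
\|f_t^N-f_t\|_1\le2\gamma^{-1}e_t+2\gamma^{-4}\sum_{s=1}^{t-1}(1-\gamma)^{t-1-s}e_s .
$$

The coefficients add up to at most $4\gamma^{-5}$. Thus $\|f_t^N-f_t\|_1\le4\gamma^{-5}\bar e$, where $\bar e$ is the average of $|v_s(x)-w_s(x)|$ under a nonrandom probability distribution for $(s,x)$.

Hoeffding's lemma [13] states that $\mathbf E[\exp(\lambda Z)]\le\exp(\lambda^2\ell^2/8)$ for all real $\lambda$ if $Z$ is centered and lies in an interval of length $\ell$. For fixed $(s,x)$, and given $\mathcal F_{s-2}$, the difference $v_s(x)-w_s(x)$ is a mean of $N$ i.i.d. variables of this kind with $\ell=1/\gamma$. So, for $\lambda>0$,

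$$
\mathbf E\bigl[\exp(\lambda|v_s(x)-w_s(x)|)\bigr]\le2\exp\bigl(\lambda^2/(8N\gamma^2)\bigr).
$$

By Jensen's inequality and Fubini's theorem, $\mathbf E[\exp(\lambda\bar e)]$ has the same bound. Markov's inequality with $\lambda=4N\gamma^2\delta$ gives $\mathbf P[\bar e>\delta]\le2\exp(-2N\gamma^2\delta^2)$. It remains to take $\delta=\gamma^5\varepsilon/4$. □

Theorems 2 and 3 of [16] are both special cases. In addition to (11), they assume time-homogeneous and continuous transitions, together with either bounded likelihood ratios or a compact state space.
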